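# On the types of log Enriques surfaces of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Dynkin types of the canonical covers of all log Enriques surfaces without Du Val points, with no condition on the rank or on the canonical index. They are read off from five graphs with at most 25 vertices. We also show that there are exactly 75 such surfaces of rank 18 up to isomorphism, and infinitely many of each smaller positive rank. The seven surfaces of rank 19 were found by Oguiso and Zhang.

## Introduction

We work over $\mathbb C$. A *log Enriques surface* is a normal projective surface $Z$ with quotient singularities, $K_Z\equiv0$ and $H^1(\mathcal O_Z)=0$. Its *index* $I$ is the order of $K_Z$. As in [OZ], we always assume that $Z$ has no Du Val points, which can be arranged by resolving them.

Let $\overline S\to Z$ be the canonical cover, a cyclic cover of degree $I$. We consider the case where $\overline S$ is singular. Then $Z$ is rational and $\overline S$ is a K3 surface with Du Val points. The Dynkin diagram $\Delta$ of these points is the *type* of $Z$. Its number of vertices is the *rank* of $Z$, and is at most 19.

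Oguiso and Zhang [OZ] proved that rank 19 has exactly seven types, with one surface of each. In rank 18 they counted the surfaces of types $A_{18}$ and $D_{18}$ [OZ2]. Wang [W] then showed that rank 18 forces $I\in\{2,3,4\}$ and found the types for $I=2,4$. For $I=3$ he obtained 48 candidates, realized 40 and left eight open.

In lower rank, Zhang [Z1] gave restrictions and examples for prime index, with a detailed treatment of index 2. Covers with an $A_{17}$ or $A_{15}$ point are studied in [Z2, OZ3, T]. Kudryavtsev [K1, K2] classified the surfaces having a divisor of discrepancy at most $-6/7$; this leaves out all indices below 7.

**Question.** Which Dynkin diagrams are types of log Enriques surfaces? In which ranks are there only finitely many surfaces, and how many?

To state the answer we use graphs with black and white vertices, each attached to a prime $p$. A *bridge* is a chain of $p-1$ white vertices with each end joined to a black vertex. An *arm of length* $j\le p-2$ is a chain of $j$ white vertices with one end joined to a black vertex.

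| Graph | $p$ | Description | Vertices |
|---|---|---|---|
| $\Gamma_2$ | 2 | the Petersen graph (black), each edge replaced by a bridge | 25 |
| $\Gamma_3$ | 3 | $K_{3,3}$ (black), each edge replaced by a bridge | 24 |
| $\Gamma_5$ | 5 | black $P,Q,T$; bridges $PQ,PQ,PT,QT$; an arm of length 1 at $T$ | 20 |
| $\Gamma_7$ | 7 | black $P,Q$; bridges $PQ,PQ$; arms of length 1 at $P$ and 2 at $Q$ | 17 |
| $\Gamma_7'$ | 7 | black $P,Q$; bridges $PQ,QQ$; arms of lengths 1 and 2 at $P$ | 17 |

**Definition.** An induced subgraph is *admissible* if it contains all black vertices and is a Dynkin diagram, possibly disconnected. A *$p$-reduction* of a root system $R$ is the system of roots of $R$ orthogonal to a subsystem of type $jA_{p-1}$, for some $j\ge0$.

For the diagrams that occur here, a $p$-reduction is a sequence of the following replacements of components:
$$A_n\to A_{n-p},\qquad D_n\to D_{n-p},$$
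$$E_6\to A_1,\ \ E_7\to A_2\quad(p=5),\qquad E_7\to\emptyset,\ \ E_8\to A_1\quad(p=7).$$
Here $A_{-1}=A_0=D_0=D_1=\emptyset$, $D_2=2A_1$ and $D_3=A_3$. For $p=2,3,5,7$, let $\mathcal T_p$ be the set of non-empty $p$-reductions of admissible subgraphs of the graphs attached to $p$.

**Main Theorem.**

1. **[Restriction]** *The type of every log Enriques surface, of any index and any positive rank, lies in $\mathcal T_2\cup\mathcal T_3\cup\mathcal T_5\cup\mathcal T_7$. If the index is a prime $p\le7$, the type lies in $\mathcal T_p$.*
2. **[Existence]** *Every member of $\mathcal T_p$ is the type of a log Enriques surface of index $p$.*
3. **[Isomorphism classes]** *There are exactly 75 log Enriques surfaces of rank 18 up to isomorphism: 10 of index 2, 58 of index 3 and 7 of index 4. They have 43 different types, listed in §4. For each $1\le r\le17$ there are infinitely many of rank $r$.*

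In particular, none of Wang's eight undecided types occurs in index 3. Together with [OZ], part (3) gives the number of surfaces in every positive rank where it is finite. We do not count the components of the moduli spaces in rank at most 17. Nor do we decide, in those ranks, which types occur for a given index other than $2,3,5,7$.

In §1 we realize the five graphs on K3 surfaces and realize reductions by equivariant deformations. In §2 we show that every surface of index 3, 5 or 7 degenerates to a rigid one, and we describe the rigid ones. For $p\le3$ this rests on Vinberg's work [V]. For $p=5,7$ we pass to a log del Pezzo surface of Picard number one, an idea used by Kudryavtsev following Shokurov; the graphs $\Gamma_7,\Gamma_7'$ correspond to the two models of [K1]. In §3 we show that the other indices give no new types, and in §4 we treat rank 18.

## Notation

We put $\zeta_n=\exp(2\pi i/n)$ and write $\omega_S$ for a non-zero 2-form on a K3 surface $S$. We identify $H^2(S,\mathbb Z)$ with the K3 lattice $\Lambda$. A curve is *stable* under an automorphism if it is mapped to itself, and *fixed* if it is fixed pointwise.

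A *triple of index $I$* is $(S,g,\Delta)$, where

- $S$ is a projective K3 surface, and $g$ is an automorphism of order $I$ with $g^*\omega_S=\zeta_I\omega_S$;
- $\Delta$ is a non-empty $g$-stable Dynkin configuration of smooth rational curves, containing every curve fixed by a non-trivial power of $g$;
- each connected component of $\Delta$ is stable under some non-trivial power of $g$.

Contracting $\Delta$ and dividing by $g$ gives a log Enriques surface of index $I$ and type $\Delta$. The last condition says exactly that it has no Du Val points. Resolving the canonical cover is the inverse construction, so isomorphism classes of triples and of surfaces correspond.

When $g$ has prime order $p$, we let $F$ be the sum of the fixed curves and $N$ their number. We write $(p-1)m$ for the rank of $(\Lambda^g)^\perp$. The Lefschetz formula gives
$$\chi(S^g)=24-pm .$$
In particular $m=12-N\ge2$ for a triple of index 2. We call $(S,g)$ *rigid* if $p$ is odd and $m=1$, or if $p=m=2$. In that case $\operatorname{Pic}S=\Lambda^g$, so every smooth rational curve is stable.

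## §1. Construction of log Enriques surfaces from five graphs

Let $g$ have prime order $p$, with $g^*\omega_S=\zeta_p\omega_S$. At a fixed point its eigenvalues are $(\zeta_p^{-t},\zeta_p^{t+1})$ for some $t$. We call $t$ the *kind* of the point. Kinds $t$ and $p-1-t$ agree, and kind $0$ means that the point lies on $F$.

A stable, non-fixed smooth rational curve has two fixed points. Its tangent eigenvalues there are $\zeta_p^{a}$ and $\zeta_p^{-a}$, so the points have kinds $a-1$ and $a$. Along a chain of such curves, $a$ runs through an interval of $\{1,\dots,p-1\}$. Such a chain is therefore one of the following:

- a *bridge*: it meets $F$ at both ends, and has $p-1$ curves and isolated fixed points of kinds $1,\dots,p-2$;
- an *arm* of length $j$: it meets $F$ at one end, and has isolated fixed points of kinds $1,\dots,j$;
- a *free chain*: it misses $F$, and has one more isolated fixed point than curves.

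For $p\le3$ the next lemma goes back to [Z1]; compare [OZ, (2.7), (2.10)].

**Lemma (1.1).** *In a triple of prime index $p$, every curve of $\Delta$ is stable and every branch vertex is fixed. If $p\le3$, every connected component contains a fixed curve. If $p=2$, a component with $k$ fixed curves has type $A_{2k-1}$, and its fixed and non-fixed curves alternate.*

*Proof.* Each component is stable. Suppose that $g$ acts non-trivially on the graph of one of them, so that $p\le3$.

If $g$ exchanges two curves that meet, then $p=2$ and a fixed curve passes through their common point. This is impossible in $\Delta$. Otherwise $g$ moves $p$ neighbours of some stable curve $C$. Then $C$ is not fixed, so it meets $F$ twice if $p=2$ and once if $p=3$. Thus $C$ has four neighbours in $\Delta$, which is also impossible.

A branch vertex now has three fixed points, so it is fixed. For $p\le3$ there are no free chains. For $p=2$ there are no arms either, so every end of $\Delta$ is fixed. A branch vertex of a Dynkin diagram is adjacent to an end, and fixed curves are disjoint. Hence there is no branch vertex for $p=2$. ∎

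We use the following facts from [AST, Theorem 0.1 and §2]. For the last one see also [BC, Theorem 1.4].

**Theorem (1.2).** *Let $p$ be odd and suppose that all fixed curves of $g$ are rational.*

1. *We have $N=7-m,\ 4-m,\ 3-m$ for $p=3,5,7$ respectively, and $N\le1$ for $p\ge11$.*
2. *For $p=5$ there are $2N+3$ and $N+1$ points of kinds 1 and 2. For $p=7$ there are $2N+2$, $2N+1$ and $N$ points of kinds 1, 2 and 3.*
3. *The lattice $\Lambda^g$ has discriminant $p^m$, and the conjugacy class of $\langle g^*\rangle$ in $O(\Lambda)$ depends only on $p$ and $m$.*

**Proposition (1.3).** *Each of the five graphs is the dual graph of a set of stable smooth rational curves on a pair $(X,g)$ of order $p$, and the black vertices are exactly the fixed curves. Hence every admissible subgraph defines a triple of index $p$.*

*Proof.* For $\Gamma_2$, take the double cover of the quintic del Pezzo surface branched along its ten lines. For $\Gamma_3$, take the cyclic triple cover of $\mathbb P^1\times\mathbb P^1$ branched along three fibres of each ruling. Their minimal resolutions are the K3 surfaces of discriminants 4 and 3 studied in [V].

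For the other graphs take the following weighted hypersurfaces, with $w$ of weight 1.
$$\begin{array}{lll}
\Gamma_5:& w^5=xz(z-x^2+y^2), & \operatorname{wt}(x,y,z)=(1,1,2),\\
\Gamma_7:& w^7=z(xz+y^2-x^4), & \operatorname{wt}(x,y,z)=(1,2,3),\\
\Gamma_7':& w^7=x(z^2-y^3-x^2y^2), & \operatorname{wt}(x,y,z)=(1,2,3).
\end{array}$$
The degree is the sum of the weights in each case. The singularities are an $A_{p-1}$ point over each node of the branch curve, and an $A_1$ or $A_2$ point over each singular point of the weighted plane. So the minimal resolutions are K3 surfaces.

Let $g$ be the covering transformation with multiplier $\zeta_p$. The components of the branch curve give the black vertices, its nodes give the bridges, and the singular points of the plane give the arms. The incidences are those in the table. ∎

We now deform these examples. Let $\sigma\in O(\Lambda)$ have prime order $p$ and fix a class $H\in\Lambda$ with $H^2>0$. Put
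$$\mathcal D_\sigma=\{[\omega]\in\mathbb P(\Lambda_{\mathbb C}) : \sigma\omega=\zeta_p\omega,\ \omega^2=0,\ \omega\cdot\overline\omega>0\}.$$
For $p$ odd this is a complex ball, if it is not empty.

For $\omega\in\mathcal D_\sigma$, let $R_\omega$ be the system of $(-2)$-vectors of $\Lambda$ orthogonal to $\omega$ and $H$. There is a marked K3 surface $S_\omega$ with period $\omega$ on which $H$ is nef. Contracting the curves orthogonal to $H$ gives a surface $\overline S_\omega$ with singularities of type $R_\omega$.

A unique $u\in W(R_\omega)$ makes $u\sigma$ preserve the ample cone. By the Torelli theorem, $u\sigma=g_\omega^*$ for an automorphism $g_\omega$. It has order $p$, because $(u\sigma)^p$ lies in $W(R_\omega)$ and preserves the ample cone. It descends to $\overline S_\omega$.

**Lemma (1.4).** *The set of $\omega$ for which $g_\omega$ has only finitely many fixed points on $\overline S_\omega$ is open and closed in $\mathcal D_\sigma$.*

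*Proof.* Fix $\omega_0\in\mathcal D_\sigma$ and put $W=W(R_{\omega_0})$. Let $U$ be a small neighbourhood of $\omega_0$ in the period domain of $H^\perp$, invariant under $W$ and $\sigma$. It is the base of the universal deformation of $(S_{\omega_0},H)$. By [BW], the contracted family is the pull-back of the universal deformation of the polarized surface $\overline S_{\omega_0}$, whose base is $U/W$.

The automorphism $g_{\omega_0}$ acts on the latter deformation, compatibly with the action of $\sigma$ on periods. So it acts on each fibre over $U\cap\mathcal D_\sigma$. On the cohomology of $S_\omega$ it acts as $u'\sigma$ for some $u'\in W$, and $u'$ must preserve the line $\mathbb C\omega$. Since $\omega$ has non-zero projection to $R_{\omega_0}^\perp$, we get $u'\omega=\omega$. Hence $u'\in W(R_\omega)$, and the action on the fibre is $g_\omega$.

The fixed locus of this fibrewise action is proper over the base, so the existence of a fixed curve is a closed condition. Away from the singular points of the fibres, the fixed locus is smooth over the base, so the condition is also open. ∎

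**Proposition (1.5).** *If $\Delta$ is the type of a triple of prime index $p$, then so is every non-empty $p$-reduction of $\Delta$.*

*Proof.* Let $(S,g,\Delta)$ be the triple, $R$ the root system of $\Delta$, and $H$ the pull-back of an ample divisor on $Z$. By (1.1), $R\subset\Lambda^g$. Let $A\subset R$ have type $jA_{p-1}$ with $j\ge1$, and let $c$ be a Coxeter element of $W(A)$. It has order $p$, commutes with $g^*$, and fixes no non-zero vector in the span of $A$.

Put $\sigma=c\,g^*$. Then $\Lambda^\sigma=\Lambda^g\cap A^\perp$. The period of $S$ lies in $\mathcal D_\sigma$, and the automorphism attached to it is $g$.

Take $\omega$ very general in the component of $\mathcal D_\sigma$ through this period. The component has dimension at least $j$ and spans the $\zeta_p$-eigenspace, so $\operatorname{Pic}S_\omega=\Lambda^\sigma$. Hence $R_\omega=R\cap A^\perp$ and $g_\omega^*=\sigma$, and all contracted curves are stable. By (1.4), all fixed curves of $g_\omega$ are contracted. This gives the required triple. ∎

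Propositions (1.3) and (1.5) prove the Main Theorem (2).

## §2. Log Enriques surfaces of index 2, 3, 5 and 7

For index 2, Lemma (1.1) gives $\Delta=\sum A_{2k_i-1}$ with $\sum k_i=N\le10$. Every such diagram arises by cutting a Hamiltonian path of the Petersen graph into pieces and then reducing. So $\mathcal T_2$ is exactly the set of these diagrams, and the restriction holds for index 2. For the other three primes we first pass to the rigid case.

**Proposition (2.1).** *For $p=3,5,7$, the type of a triple of index $p$ is a $p$-reduction of the type of a rigid triple of index $p$.*

*Proof.* Let $(S,g,\Delta)$ be given, with $H$ as in (1.5). Put $j=m-1$ and assume $j\ge1$. By (1.2), $j\le6,3,2$ for $p=3,5,7$ respectively.

The graphs $\Gamma_3,\Gamma_5,\Gamma_7'$ have admissible subgraphs $A_{18},A_{17},A_{15}$. The resulting triples are rigid for reasons of rank, and their root systems contain $jA_{p-1}$. The construction in (1.5) thus gives a pair with only rational fixed curves and with the same $m$ as $(S,g)$.

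By (1.2)(3) we can therefore write $\sigma:=g^*=c\,\sigma_0$, where

- $c$ belongs to the Weyl group of a root lattice $A\cong jA_{p-1}$ in $\Lambda$ and fixes no non-zero vector of $A$;
- $\sigma_0$ has order $p$, is trivial on $A$, and $T_0=(\Lambda^{\sigma_0})^\perp$ has rank $p-1$.

These properties do not depend on the choice of a generator of the cyclic group.

Since $A$ is negative definite and $\mathcal D_\sigma\ne\emptyset$, the $\zeta_p$-eigenline $\omega_0$ of $T_0\otimes\mathbb C$ lies in $\mathcal D_\sigma$. We have $\operatorname{Pic}S_{\omega_0}=T_0^\perp$, so $R_{\omega_0}$ contains the roots of $A$. The isometry $\sigma_0=c^{-1}\sigma$ is trivial on this Picard lattice, so $g_{\omega_0}^*=\sigma_0$.

The ball $\mathcal D_\sigma$ is connected. Hence (1.4) shows that $S_{\omega_0}$, $g_{\omega_0}$ and the curves orthogonal to $H$ form a rigid triple. Finally, by (1.1) the root system of $\Delta$ consists of the roots in $\Lambda^\sigma\cap H^\perp$, and this is $R_{\omega_0}\cap A^\perp$. ∎

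For $p=2,3$, the pair underlying a rigid triple has 10 or 6 fixed rational curves. By [OZ, (1.3), (1.6)] such a pair is unique, so it is the pair $(X,g)$ of Proposition (1.3).

Write the vertices of the Petersen graph as the 2-subsets of $\{1,\dots,5\}$, adjacent when disjoint. The *label* of an edge, and of its white vertex in $\Gamma_2$, is the element missing from both ends.

**Theorem (2.2)** (Vinberg [V]; see also [Bo, Si]). *Let $p=2$ or $3$. The group generated by all reflections of $\operatorname{Pic}X$ has a fundamental chamber $\Pi$ inside the nef cone, with the following simple roots.*

- *For $p=3$: the curves of $\Gamma_3$ and twelve classes of square $-6$.*
- *For $p=2$: the curves of $\Gamma_2$, twenty $(-2)$-classes having even intersection with every class, and five classes $v_1,\dots,v_5$ of square $-4$. The class $v_e$ is orthogonal to all curves of $\Gamma_2$ except the three white ones with label $e$.*

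*Call the roots of square $-4$ or $-6$ long, and let $W'$ be generated by the reflections in the long simple roots. The group $\operatorname{Aut}(X)/\langle g\rangle$ acts faithfully on $\operatorname{Pic}X$ and equals $W'\rtimes\operatorname{Aut}(\Gamma_p)$, where $\operatorname{Aut}(\Gamma_p)$ preserves $\Pi$. Every nef class of positive square is $W'$-equivalent to exactly one point of $\Pi$.*

**Proposition (2.3).** *For $p=2,3$, isomorphism classes of rigid triples of index $p$ correspond bijectively to $\operatorname{Aut}(\Gamma_p)$-orbits of admissible subgraphs of $\Gamma_p$. The stabilizer of an admissible subgraph $\Delta$ in $\operatorname{Aut}(X)/\langle g\rangle$ is*
$$G_\Delta=W_\Delta\rtimes\operatorname{Aut}(\Gamma_p)_\Delta ,$$
*where $W_\Delta$ is generated by the reflections in the long simple roots orthogonal to $\Delta$.*

*Proof.* For a triple $(X,g,\Delta)$, let $\Phi_\Delta$ be the set of real nef classes of positive square that are orthogonal to the curves of $\Delta$ and to no other curve. It is non-empty and convex. After applying an automorphism we may assume that it meets $\Pi$.

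*Step 1. If $x\in\Phi_\Delta\cap\Pi$, every long simple root $v$ orthogonal to $x$ is orthogonal to $\Delta$.*

The reflection $s_v$ comes from an automorphism. It permutes the fixed curves and, as it fixes $x$, the curves of $\Delta$.

Let $p=2$. Then $s_v$ preserves each fixed curve, and a non-fixed curve of $\Delta$ is determined by its two fixed neighbours. So $s_v$ preserves every curve of $\Delta$.

Let $p=3$, and suppose that $s_v$ exchanges two distinct curves $C,C'$ of $\Delta$. Then $C-C'$ is a rational multiple of $v$, so its square is not $-4$. Hence $C$ and $C'$ meet. In particular, no fixed curve is moved. But then the fixed curve meeting $C$ also meets $C'$, giving a cycle in $\Delta$, a contradiction.

*Step 2. The configuration $\Delta$ lies in $\Gamma_p$.*

Take $x\in\Phi_\Delta\cap\Pi$. The simple roots orthogonal to $x$ form a basis of the finite system of all roots orthogonal to $x$. Those of square $-2$ are classes of curves, so they form a subset $J$ of $\Delta$. By Step 1, the system is the orthogonal sum of the part spanned by $J$ and a part consisting of long roots. Hence $J=\Delta$.

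For $p=2$, each curve of $\Delta$ has intersection number 1 with some curve of $\Gamma_2$. So it is not one of the twenty additional roots.

*Step 3. For an admissible subgraph $\Delta$ we have $\Phi_\Delta=W_\Delta(\Phi_\Delta\cap\Pi)$.*

Let $x_\Delta$ be the orthogonal projection to $\Delta^\perp$ of an interior point of $\Pi$. It is obtained by adding a positive combination of the curves of $\Delta$. So it lies in $\Phi_\Delta\cap\Pi$ and is orthogonal to no simple root outside $\Delta$.

Given $x\in\Phi_\Delta$, move it by $W_\Delta$ so that $x\cdot v\ge0$ for all long simple roots $v\perp\Delta$. If $x\notin\Pi$, the segment from $x_\Delta$ to $x$ leaves $\Pi$ through a wall $v^\perp$ with $x\cdot v<0$. The root $v$ is long, since $x$ is nef. It is orthogonal to $\Delta$ by Step 1, a contradiction.

*Step 4. Conclusion.*

Let $\varphi\in\operatorname{Aut}(X)/\langle g\rangle$ send an admissible subgraph $\Delta'$ to an admissible subgraph $\Delta$. By Step 3, after multiplying $\varphi$ by an element of $W_\Delta$ we have $\varphi(x_{\Delta'})\in\Pi$. Write $\varphi=w\tau$ with $w\in W'$ and $\tau\in\operatorname{Aut}(\Gamma_p)$. Then $w$ fixes $\tau(x_{\Delta'})$, so it belongs to the Weyl group of $\tau(\Delta')$. As it preserves the nef cone, $w=1$. Both assertions follow. ∎

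**Proposition (2.4).** *The type of a rigid triple of index 5 is an admissible subgraph of $\Gamma_5$. The type of a rigid triple of index 7 is an admissible subgraph of $\Gamma_7$ or $\Gamma_7'$.*

*Proof.* Here $\rho(S)=23-p$. By (1.2), for $p=5$ there are three fixed curves, and $9$ and $4$ points of kinds 1 and 2. For $p=7$ there are two fixed curves, and $6,5,2$ points of kinds $1,2,3$.

*Step 1. We enlarge $\Delta-F$ by a minimal model program.*

For a Dynkin configuration $\Theta$ on $S$, let $Y_\Theta$ be obtained by contracting $\Theta$ and dividing by $g$. It has quotient singularities and Picard number $\rho(S)-|\Theta|$. Write $D_\Theta$ for the orthogonal projection of a class $D$ to $\Theta^\perp$. By the ramification formula, $K_{Y_\Theta}$ pulls back to $-(p-1)F_\Theta$.

Start with $\Theta=\Delta-F$ and run the minimal model program for $K_{Y_\Theta}$. The preimage of a contracted curve consists of smooth rational curves, all of them stable. So each step adds one curve to $\Theta$.

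The canonical class is not pseudo-effective, so the program ends with a Mori fibre space. If the base were a curve, a general fibre would have intersection number $2p/(p-1)$ with the image of $F$, and this is not an integer. Thus at the end the Picard number is one and $|\Theta|=22-p$. Since $F\subset\Delta\subset F\cup\Theta$, it suffices to identify the final graph $F\cup\Theta$.

*Step 2. At each stage, every component of $\Theta$ containing a fixed curve has type $E_8$, with that curve as its branch vertex and an attached bridge as its longest branch. This can happen only for $p=5$.*

We argue by induction. Adding a non-fixed curve preserves the assertion, because no connected Dynkin diagram properly contains $E_8$.

For distinct fixed curves $f,f'$ outside $\Theta$, let $e(f,f')$ be the number of bridges joining them, and put $e(f)=\sum_{f'}e(f,f')$. Let $l(f)$ count the bridges from $f$ to itself and the $E_8$ components meeting $f$. The inverse Cartan matrices give
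$$f_\Theta\cdot f'_\Theta=\frac{e(f,f')}p,\qquad f_\Theta^2=\delta(f)-\frac{e(f)}p,$$
where
$$\delta(f):=F_\Theta\cdot f_\Theta=-2+e(f)+2l(f)+\sum_{\text{arms at }f}\frac{j}{j+1}$$
and $j$ is the length of the arm.

If $f$ is contracted next, then $0<\delta(f)<e(f)/p$. This fails for $e(f)=0$ and for $e(f)\ge3$. It fails for $e(f)=2$, where a positive $\delta(f)$ is at least $1/2$. For $e(f)=1$, the only positive value below $1/4$ is $1/6$, attained for $l(f)=0$ and two arms of lengths 1 and 2. This forces $p=5$ and produces an $E_8$ as claimed.

*Step 3. The final graph.*

The classes $f_\Theta$ with $f\notin\Theta$ are now positive multiples of one class of positive square. So all $\delta(f)>0$ and all $e(f,f')\ge1$.

Let $k$ be the number of $E_8$ components and $b$ the number of bridges in $\Theta-F$. Let $u$ be the number of free chains plus the number of isolated fixed points off $\Theta$. Counting the 13 isolated fixed points gives
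$$22-p=|\Theta|=13+b+k-u .$$

Let $p=7$. Then $k=0$ and $b-u=2$. Each bridge contains a point of kind 3, so $b=2$ and $u=0$. The remaining points have kinds $1,1,2$, and so lie on two arms of lengths 1 and 2. If both bridges join the two fixed curves, then $\delta>0$ puts one arm on each, and we get $\Gamma_7$. Otherwise one bridge is a loop, and $\delta>0$ puts both arms on the other fixed curve. We get $\Gamma_7'$.

Let $p=5$. Then $b+k-u=4$. Each bridge, and the arm of length 2 in each $E_8$, contains a point of kind 2. So $b+k=4$ and $u=0$. The bridges and the $E_8$ components use all points of kind 2 and eight points of kind 1. Hence there is exactly one further arm, of length 1.

- If $k=0$, three bridges form a triangle. Since $\delta>0$, the fourth bridge doubles one side and the arm is at the opposite vertex. This is $\Gamma_5$.
- If $k=1$, call the remaining fixed curves $Q$ and $P$, where $Q$ meets the $E_8$. Suppose that one of the other two bridges is a loop. Then $\delta(P)>0$ puts it at $P$. This gives $P_\Theta^2,Q_\Theta^2\ge4/5$ and $P_\Theta\cdot Q_\Theta=1/5$, against proportionality. So both bridges join $P$ to $Q$, and the arm is at $P$. This is $\Gamma_5$ with the second white vertex from $P$ on the bridge $PT$ removed.
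- If $k=2$, both $E_8$ components and the arm meet the remaining fixed curve $Q$. This is the previous graph with the second white vertex from $Q$ on one bridge $PQ$ removed. ∎

Propositions (2.1), (2.3) and (2.4) prove the Main Theorem (1) for $I=3,5,7$.

## §3. Types of log Enriques surfaces of the remaining indices

Put $\mathcal T=\mathcal T_2\cup\mathcal T_3\cup\mathcal T_5\cup\mathcal T_7$. For a Dynkin diagram $\Delta$, let $\lambda(\Delta)$ be its rank plus its number of components. This is the Euler number of the corresponding configuration of curves.

**Lemma (3.1).** *Let $\Delta=\sum A_{n_i}\neq\emptyset$ with $\sum\lceil n_i/3\rceil\le6$. Suppose that at most three of the $n_i$ are divisible by 3, and that at most one of these exceeds 3. Then $\Delta\in\mathcal T_3$. The diagrams $D_9$, $D_9+A_1$ and $D_9+A_2$ also lie in $\mathcal T_3$.*

*Proof.* Copies of $A_2$ can be removed by reduction, so we add them until $\sum\lceil n_i/3\rceil=6$. View $K_{3,3}$ as an oriented hexagon with its three long diagonals. Cut the hexagon into paths with $k_i=\lceil n_i/3\rceil$ black vertices. Place the paths with $3\mid n_i$ consecutively, the longest last, so that their first vertices lie on different diagonals.

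Each path gives $A_{3k_i-2}$. If $n_i\ge3k_i-1$, add the next white vertex along the hexagon. If $n_i=3k_i$, add also the white neighbour of the first black vertex on its diagonal. The result is an admissible subgraph of the required type.

For the last assertion, start with $A_8$ in place of $D_9$, and add the white neighbour of its last black vertex on the diagonal. ∎

**Lemma (3.2).** *Let $\Delta\ne\emptyset$ have $\lambda(\Delta)\le13$ and at most one component of type $D$ or $E$. Then $\Delta\in\mathcal T_3\cup\mathcal T_7$.*

*Proof.* If all components have type $A$, then (3.1) applies. Indeed $\lceil n/3\rceil\le(n+1)/2$, and both $\lambda(4A_3)$ and $\lambda(2A_6)$ exceed 13.

Otherwise write $\Delta=\Delta_0+\Delta'$, with $\Delta_0$ of type $D$ or $E$ and $\lambda(\Delta')\le12-\operatorname{rank}\Delta_0$. The case $\Delta_0=D_9$ is covered by (3.1). In the other cases, place $\Delta_0$ in $\Gamma_7'$ with its branch vertex at $P$ and its longest branch along the bridge to $Q$.

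If $\Delta_0=D_{10},D_{11}$ or $D_{12}$, it contains $Q$. Then either $\Delta'=\emptyset$, or $\Delta=D_{10}+A_1$ and the $A_1$ fits on the 7-cycle through $Q$.

If $\operatorname{rank}\Delta_0\le8$, then $\Delta_0$ is not adjacent to the 7-cycle. Any non-empty $\Delta'$ with $\lambda(\Delta')\le7$ can be placed on this cycle so as to contain $Q$. If $\Delta'=\emptyset$, place $A_6$ there and remove it by reduction.

Finally, let $\lambda(\Delta')=8$, so that $\Delta_0=D_4$. Take the path formed by the last two white vertices of the bridge, the vertex $Q$, and five further vertices of the cycle. The diagram $\Delta'$, with single gaps between its components, occupies seven consecutive places. It has two positions on this path, and at least one of them contains $Q$. ∎

**Proposition (3.3).** *The type of a triple of prime index $p\ge11$ lies in $\mathcal T$.*

*Proof.* By (1.1) and (1.2), $\Delta$ has at most one branch vertex. Moreover
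$$\lambda(\Delta)=\chi(\Delta^g)\le\chi(S^g)=24-pm\le13 .$$
So (3.2) applies. ∎

For index 6 we need the following part of [OZ, Proposition (2.12)].

**Proposition (3.4).** *For a triple of index 6 there are integers $a,b,c\ge0$ with $a+b+c\le2$ and the following properties.*

- *The automorphism $g$ fixes exactly $c$ curves.*
- *The fixed curves of $g^3$ are $3c+2$ curves stable under $g$ and $3b$ others.*
- *The fixed curves of $g^2$ are $2c+1$ curves stable under $g$ and $2a$ others.*
- *Exactly $2a+2$ isolated fixed points of $g^2$ are not fixed by $g$.*

**Proposition (3.5).** *The type of a triple of composite index lies in $\mathcal T$.*

*Proof.* Let $I'$ be the product of the primes dividing $I$. Every non-trivial subgroup of $\langle g\rangle$ meets $\langle g^{I/I'}\rangle$ non-trivially. So $(S,g^{I/I'},\Delta)$ is a triple, and we may assume that $I$ is square-free. Prime indices have been treated. By Blache's theorem [Bl], $I\le21$. So $I=pq\in\{6,10,14,15,21\}$, with $p<q$ prime.

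For $\ell=p,q$, let $\Delta[\ell]$ be the union of the components stable under $g^{I/\ell}$. If non-empty, it defines a triple of index $\ell$. We may therefore assume $\Delta\ne\Delta[p]$ and $\Delta\ne\Delta[q]$. Then some component has stabilizer of order exactly $p$, and another has stabilizer of order exactly $q$.

The first has $q$ translates. So by (1.1), $g^q$ fixes $N\ge q$ curves. The orthogonal complement of $\Lambda^{g^q}$ has rank $12-N$ for $p=2$ and $14-2N$ for $p=3$. This rank is at least $(p-1)(q-1)$, since $g^*$ has the eigenvalue $\zeta_I$ there. Only $I=10$ and $I=6$ remain.

*Case $I=10$.* Here $N\le8$. So $N=5+k$, where $k\le3$ of these curves are $g$-stable, and $\chi(S^g)=2k$. Let $n_d$ be the multiplicity of the $d$-th cyclotomic polynomial in the characteristic polynomial of $g^*$. Then
$$n_2+4n_{10}=7-k,\qquad n_1+4n_5=15+k,\qquad 2+n_1-n_2-n_5+n_{10}=2k .$$
Since $n_{10}\ge1$, we obtain $n_{10}=1$ and $n_5=3$.

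Thus $g^2$ has $m=4$. By (1.2) it has no fixed curve and just one point of kind 2. Every component of $\Delta[5]$ is then a free chain, and so contains that point. Hence $\Delta[5]$ is connected and $g$-stable. No component has stabilizer of order exactly 5, a contradiction.

*Case $I=6$.* By (1.1) we have $a,b\ge1$ in (3.4). So $a=b=1$ and $c=0$.

The components with stabilizer of order 2 contain three $g^3$-fixed curves in all, so they form $3A_1$. The $g$-stable components contain the other two $g^3$-fixed curves. They also contain the $g$-stable curve fixed by $g^2$, which is not fixed by $g^3$. By (1.1) they form $A_3$.

There are exactly two components with stabilizer of order 3, exchanged by $g$. Each contains one fixed curve and at most two isolated fixed points of $g^2$, so each has $\lambda\le4$. Hence
$$\Delta=A_3+3A_1+2A_n\qquad(n=1,2,3).$$
This lies in $\mathcal T_2$ for $n=1,3$, and in $\mathcal T_3$ for $n=2$ by (3.1). ∎

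This completes the proof of the Main Theorem (1).

## §4. Classification of log Enriques surfaces of rank 18

We first prove the last assertion of the Main Theorem. For $1\le r\le17$, take the type $A_r$ if $r$ is odd, and $A_{r-1}+A_1$ if $r$ is even. It is a 2-reduction, with $j\ge1$, of an admissible subgraph of $\Gamma_2$. The proof of (1.5) realizes it for uncountably many periods, while one K3 surface has only countably many periods. So there are infinitely many surfaces of rank $r$.

The next lemma is due to Wang [W]. We include a short proof.

**Lemma (4.1).** *A triple of rank 18 has index 2, 3 or 4. The pair $(S,g)$ is rigid in the first two cases, and $(S,g^2)$ is rigid in the third.*

*Proof.* The transcendental lattice has rank at most 3, so $I\in\{2,3,4,6\}$.

Let $I=6$. By (1.1) and (3.4), the $g^3$-stable components have total rank at most $6(b+c)+3$. The other components come in pairs and have total Euler number at most $6a+2$, so their total rank is at most $6a$. This gives rank at most 15, a contradiction.

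For $I=3$, the lattice $\Lambda^g$ has rank at least 19, so $m=1$. For $I=2,4$, the involution satisfies $18\le2N-1$, so $N=10$. ∎

**Proposition (4.2).** *There are 58 surfaces of index 3 and rank 18. Their 40 types are as follows, with the number of surfaces in brackets when it exceeds one.*

| Forest | Types |
|---|---|
| $(6)$ | $A_{18}$ [2], $D_{18}$ |
| $(5,1)$ | $A_{15}+A_3$ [3], $D_{15}+A_3$, $D_{16}+A_2$ [3], $A_{14}+D_4$ |
| $(4,2)$ | $A_{12}+A_6$ [3], $D_{12}+A_6$ [2], $A_{12}+D_6$, $D_{12}+D_6$, $D_{13}+A_5$ [2], $A_{11}+D_7$ [5] |
| $(3,3)$ | $2A_9$, $D_9+A_9$, $D_{10}+A_8$ |
| $(4,1,1)$ | $A_{12}+2A_3$, $D_{12}+2A_3$, $A_{12}+D_4+A_2$, $D_{12}+D_4+A_2$, $D_{13}+A_3+A_2$ [2], $A_{11}+D_4+A_3$ [2] |
| $(3,2,1)$ | $A_7+D_7+D_4$, $A_8+A_6+D_4$, $A_8+D_7+A_3$ [2], $A_9+A_5+D_4$, $A_9+A_6+A_3$, $A_9+D_6+A_3$, $A_9+D_7+A_2$ [2], $D_9+A_6+A_3$, $D_9+D_7+A_2$, $D_{10}+A_5+A_3$, $D_{10}+A_6+A_2$, $D_{10}+D_6+A_2$, $D_{10}+D_7+A_1$ |
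| $(2,2,2)$ | $3A_6$, $D_6+2A_6$, $3D_6$, $D_7+A_6+A_5$ [2], $D_7+D_6+A_5$, $2D_7+A_4$ |

*Proof.* By (2.3) and (4.1), we must count orbits of admissible subgraphs of $\Gamma_3$ with 18 vertices.

The bridges contained in such a subgraph form a spanning forest of $K_{3,3}$, consisting of $s$ paths. On each of the other $s+3$ edges, at most one white vertex is chosen. We record it as an arrow leaving the adjacent black vertex. The Dynkin condition says that arrows leave only ends of paths, and that no path has two distinct ends with two arrows each.

A path with $k\ge2$ vertices gives the following component, according to the numbers of arrows at its ends:
$$(0,0):A_{3k-2},\quad(1,0):A_{3k-1},\quad(1,1):A_{3k},\quad(2,0):D_{3k},\quad(2,1):D_{3k+1}.$$
A single vertex with $0,1,2,3$ arrows gives $A_1,A_2,A_3,D_4$.

Rank 18 means that there are $2s$ arrows, so $s\le3$. Up to symmetry the forest is determined by the sizes of its paths. Name the paths $x_1x_2\cdots$, $y_1y_2\cdots$ and $z$, omitting the index for a single vertex. The following table gives the edges that can carry arrows, the order of the stabilizer of the forest, and the number of allowed systems of arrows.

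| Forest | Edges that can carry arrows | Stabilizer | Systems | Orbits |
|---|---|---|---|---|
| $(6)$ | $x_1x_4,\ x_1x_6,\ x_6x_3$ | 2 | 5 | 3 |
| $(5,1)$ | $x_1x_4,\ x_5x_2,\ yx_1,\ yx_3,\ yx_5$ | 2 | 15 | 8 |
| $(4,2)$ | the path $x_2y_1x_4x_1y_2x_3$ | 2 | 27 | 14 |
| $(3,3)$ | the square $x_1y_1x_3y_3$ | 8 | 14 | 3 |
| $(4,1,1)$ | the square $x_1x_4yz$, and $yx_2,\ zx_3$ | 2 | 16 | 8 |
| $(3,2,1)$ | the square $x_1y_2x_3z$, and $y_1z,\ y_1x_2$ | 2 | 26 | 15 |
| $(2,2,2)$ | a hexagon, with the ends of each path opposite | 12 | 52 | 7 |

In the five rows with stabilizer of order 2, the numbers of symmetric systems are $1,1,1,0,4$. This gives the stated numbers of orbits.

In the other two rows we count orientations of a square or a hexagon with no two opposite sources, up to the dihedral group. The orbits have sizes $2,4,8$ for the square, and $2,2,6,6,12,12,12$ for the hexagon.

The total is 58. Counting the arrows at the ends of the paths in each orbit gives the listed types. ∎

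**Proposition (4.3).** *In rank 18 there are 10 surfaces of index 2 and 7 of index 4, distributed as follows.*

| | $A_{17}+A_1$ | $A_{15}+A_3$ | $A_{13}+A_5$ | $A_{11}+A_7$ | $2A_9$ |
|---|---|---|---|---|---|
| $I=2$ | 3 | 2 | 2 | 1 | 2 |
| $I=4$ | 3 | 0 | 2 | 0 | 2 |

*Proof. Step 1. Index 2.*

By (2.3), we must count $\mathfrak S_5$-orbits of pairs of disjoint paths covering the vertices of the Petersen graph. The group acts simply transitively on directed paths with four vertices. So we direct a longest path of the pair and normalize it to begin with $12,34,15,23$.

The other six vertices form the pentagon $13,24,35,14,25$, with $45$ attached to $13$. The first path continues through $14$ or $45$, and the unused vertices must form the second path. When the second path has $1,2,3,4,5$ vertices, this leaves $5,3,3,2,5$ possibilities respectively.

The orbits are listed below. The column "Reversed" gives the continuation obtained by reversing the first path and normalizing again, so the first eight rows display all $5+3+3+2$ possibilities with unequal paths. The number $\nu$ is explained in Step 2.

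| Continuation | Second path | Reversed | Stabilizer in $\mathfrak S_5$ | Unused label | $\nu$ |
|---|---|---|---|---|---|
| 14,25,13,24,35 | 45 | 45,13,25,14,35 | 1 | none | 0 |
| 14,35,24,13,25 | 45 | 45,13,24,35,14 | 1 | 3 | 1 |
| 14,35,24,13,45 | 25 | same | $\langle(14)(25)\rangle$ | 3 | 2 |
| 14,25,13,45 | 24,35 | 45,13,24,35 | 1 | none | 0 |
| 45,13,25,14 | 24,35 | same | $\langle(24)(35)\rangle$ | none | 0 |
| 14,35,24 | 25,13,45 | 45,13,25 | 1 | 3 | 1 |
| 45,13,24 | 35,14,25 | same | $\langle(14)\rangle$ | none | 1 |
| 14,25 | 45,13,24,35 | 45,13 | 1 | none | 0 |
| 45 | 25,13,24,35,14 | same | $\langle(1254)\rangle$ | 3 | 2 |
| 45 | 13,24,35,14,25 | same | 1 | none | 0 |

In the last two rows, one edge is deleted from each of two complementary pentagons, and each pentagon carries all five labels. The stabilizer of the pair of pentagons has order 20 and is sharply 2-transitive on the labels. Its elements that exchange the pentagons have order 4. So there are two orbits, according as the two deleted labels are equal or not. This gives ten surfaces of index 2.

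*Step 2. Index 4.*

Let $(X,g)$ be the rigid pair of order 2. Every automorphism of $X$ multiplies $\omega_X$ by a fourth root of unity. The square of this multiplier defines a character
$$\varepsilon:\operatorname{Aut}(X)/\langle g\rangle\to\{\pm1\}.$$

Fix one of the ten configurations $\Delta$. A triple $(X,h,\Delta)$ of index 4 with $h^2=g$ gives an involution in $G_\Delta$ with $\varepsilon=-1$. Conversely, such an involution has a unique lift $h$ with multiplier $i$, and then $h^2=g$. By (4.1), the surfaces of index 4 therefore correspond to the conjugacy classes of these involutions in the ten groups $G_\Delta$. Let $\nu$ be the number of such classes in $G_\Delta$.

We compute $\varepsilon$. An automorphism with multiplier $\pm1$ acts as $\pm1$ on the transcendental lattice, hence trivially on the discriminant group $(\mathbb Z/2)^2$. The vector $v_e/2$ is a non-zero element of that group, so some $y\in(\operatorname{Pic}X)^*$ has $y\cdot v_e$ odd. Since
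$$s_{v_e}(y)=y+(y\cdot v_e)\,v_e/2,$$
we get $\varepsilon(s_{v_e})=-1$.

Next, $X$ is birational to the double cover $w^2=\prod_{1\le i<j\le4}(t_i-t_j)$ of the plane $\sum t_i=0$. A transposition of the $t_i$ lifts by $w\mapsto iw$, and the lift has multiplier $\pm i$. So $\varepsilon$ is the sign character on $\mathfrak S_5$.

By (2.2), $v_e$ is orthogonal to $\Delta$ exactly when the label $e$ is unused. Hence (2.3) shows that $G_\Delta$ is the listed stabilizer, multiplied directly by $\langle s_{v_3}\rangle$ when the label 3 is unused. These groups are abelian. Counting their involutions with $\varepsilon=-1$ gives the column $\nu$, whose sum is 7. ∎

There are thus $58+10+7=75$ surfaces of rank 18. The lists in (4.2) and (4.3) share only the types $A_{15}+A_3$ and $2A_9$, so there are $40+5-2=43$ types. This completes the proof of the Main Theorem. ∎
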